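\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Li}{Li}

\begin{document}

\title[Waterbag free energies]{Classification of waterbag free energies and logarithmic reductions of the dispersionless Toda hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the solutions of the WDVV equations whose algebra is generated by three or more orthogonal flat directions that interact only in pairs. All of them are free energies of waterbag models. We also obtain in closed form the free energies of the logarithmic reductions of dToda, answering a question of J.-H.~Chang.
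\end{abstract}
\maketitle

\section{Introduction}

The dispersionless Toda hierarchy (dToda) \cite{TT} acts on two Laurent series in $\xi=e^p$, namely $\la=\xi+O(1)$ at $\xi=\infty$ and $\hat\la^{-1}=\hat u_0\xi^{-1}+O(1)$ at $\xi=0$. Both series satisfy
\begin{equation}\label{lax}
\pa_{T_k}(\cdot)=\{(\la^k)_{\ge0},\,\cdot\,\},\qquad
\pa_{\hat T_k}(\cdot)=\{(\hat\la^{-k})_{<0},\,\cdot\,\},\qquad k\geq1,
\end{equation}
where $\{f,g\}=f_{T_0}g_p-f_pg_{T_0}$. Write $[\,\cdot\,]_\infty$ and $[\,\cdot\,]_0$ for the constant term of the expansion at $\xi=\infty$ and at $\xi=0$. The conserved densities are
\[
H_k^+=\tfrac1k[\la^k]_\infty,\qquad H_k^-=\tfrac1k[\hat\la^{-k}]_0 .
\]

In a waterbag reduction \cite{BK} the Lax function contains terms $\ep_i\log(\xi-e^{h_i})$ with constant weights $\ep_i$. Chang \cite{Ch} derived three such reductions of dToda. He computed the free energy of the first and asked for those of the other two. By a free energy we mean a holomorphic solution $F$ of the WDVV equations \cite{Du}: for a constant nondegenerate metric $\eta$,
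\begin{equation}\label{wdvv}
[ab|cd]:=F_{abe}\,\eta^{ef}F_{fcd}\quad\text{is symmetric in }a,b,c,d .
\end{equation}
Equivalently, the product $\pa_a\circ\pa_b=F_{abe}\eta^{ef}\pa_f$ is associative. We assume neither a unit nor an Euler field, and we ignore quadratic terms in $F$.

Waterbag free energies for the dispersionless KP hierarchy and related chains were found by Ferguson and Strachan \cite{FS} and by Pavlov \cite{Pa}. Trigonometric families appear in \cite{HM,RS,AAF,FKS}. For superpotentials without logarithms, the splitting of the free energy into contributions of single poles and of pairs of poles is described in \cite{PS,PG}. These works start from a superpotential, or from an explicit ansatz with undetermined constants.

Our main result, Theorem \ref{main}, goes in the opposite direction. Let
\begin{equation}\label{pair}
F=\sum_{i=1}^N U_i(t,h_i)+\sum_{i<j}V_{ij}(h_i,h_j),\qquad N\ge3,
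\end{equation}
where all the functions are unknown and the flat coordinates $h_i$ are orthogonal to each other and to $t=(t^1,\dots,t^n)$. Under two nondegeneracy conditions we show that \eqref{wdvv} forces $F$ to be a waterbag free energy. The weights, the Lax function and the rationality of its derivative are all deduced, and only four pair interactions occur. Semisimplicity, homogeneity and permutation symmetry are not assumed. The statement is false for $N=2$. We know of no earlier classification of this kind.

Section 2 introduces the Lax functions that are needed, and Section 3 constructs their free energies. Section 4 proves that there are no others. In Section 5 we recover Chang's theorem and answer his question, for a larger family with poles of any order at both $0$ and $\infty$. Section 6 lists what remains open.

\section{Lax functions with rational derivative}

The reductions of \cite{Ch} are the following.
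\begin{itemize}
\item Case (I): $\log\la=p-\sum\ep_i\log(\xi-e^{h_i})$, with $\sum\ep_i=0$.
\item Case (II): $\la^m=\xi^m+u_{m-1}\xi^{m-1}+\dots+u_0+\sum\ep_i\log(\xi-e^{h_i})$.
\item Case (III): $\hat\la^{-m}=\hat u_m\xi^{-m}+\dots+\hat u_0+\sum\ep_i\log(\xi^{-1}-e^{-h_i})$.
\end{itemize}
In each case the right-hand side has a rational derivative. We take this property as a definition.

Let $P(x)=P_2x^2+P_1x+P_0$ be a nonzero polynomial, and let $x(p)$ be a nonconstant solution of
\[
x'(p)^2=P(x(p)).
\]
Up to affine changes of $x$ and $p$, the function $x(p)$ is $p$, $p^2$, $e^{-p}$ or $\cosh p$. Fix a point $x_0$ with $P(x_0)\neq0$. Let $\cR_n$ be the set of holomorphic germs $L(x)$ at $x_0$ for which
\[
R=P\,L_x
\]
is a rational function of degree $n$. Write $R=a/b$, with $a,b$ coprime, $\max(\deg a,\deg b)=n$ and $b(x_0)=1$. The coefficients of $a,b$ and the value $L(x_0)$ identify $\cR_n$ with a Zariski open subset of $\mathbb C^{2n+2}$. Put
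\[
\cV_R=\{v/b:\ v\text{ a polynomial},\ \deg v<n\}.
\]

The map $(\delta a,\delta b)\mapsto b\,\delta a-a\,\delta b$ is injective on pairs of degree at most $n$ with $\delta b(x_0)=0$. Counting dimensions, we see that the tangent space $T_L\cR_n$ consists of the germs $\phi$ for which $b^2P\phi_x$ is a polynomial of degree at most $2n$. Every $\phi\in\cV_R$ has this property, because $\deg P\le2$. So the spaces $\cV_R$ form a holomorphic distribution $\cV$ of rank $n$ on $\cR_n$.

To add logarithms, define
\[
\ell(x,y)=\log(x-y)-\int^x\frac{P_2s+P_1}{P(s)}\,ds,\qquad\text{so that}\quad
P(x)\ell_x=\frac{P(y)}{x-y}+P_2y .
\]
Take nonzero weights $\ep_1,\dots,\ep_N$. Put $x_j=x(h_j)$ and $x_j'=x'(h_j)$. We assume that the $x_j$ are distinct and avoid $x_0$, the zeros of $P$ and the poles of $R$. The \emph{waterbag Lax function} is
\begin{equation}\label{W}
W=L+\sum_{j=1}^N\ep_j\,\ell(x,x_j)\ \in\cR_{n+N}.
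\end{equation}
It satisfies $PW_x=R+\rho$ and $\pa W/\pa h_j=e_j$, where
\[
\rho=\sum_j\ep_j\Big(\frac{P(x_j)}{x-x_j}+P_2x_j\Big),\qquad
e_j=\frac{\ep_jx_j'}{x_j-x}.
\]
Moreover $\cV_{R+\rho}=\cV_R\oplus\mathbb Ce_1\oplus\dots\oplus\mathbb Ce_N$.

\section{Residue formula and free energy}

Let $\res_R$ denote the sum of the residues at the poles of $R$ on the Riemann sphere. For $\phi,\psi,\chi\in\cV_R$ set
\begin{equation}\label{res}
\eta(\phi,\psi)=\res_R\frac{\phi\psi}{R}\,dx,\qquad
c(\phi,\psi,\chi)=\res_R\frac{\phi\psi\chi}{R}\,dx .
\end{equation}
These differentials have poles only at the zeros and poles of $R$. Hence \eqref{res} can be written locally as integrals over a fixed contour, and $\eta,c$ are holomorphic on $\cR_n$. Since $dx/R=dp/L_p$, they are the Landau--Ginzburg formulas of \cite{Du,Ch}: minus the sum of the residues at the zeros of $R$.

Two facts follow at once from the definition of $\cV_R$.
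\begin{itemize}
\item[(a)] $\phi/R$ is regular at each pole of $R$, and vanishes at $\infty$ if $\infty$ is a pole.
\item[(b)] $\phi$ vanishes at $\infty$ if $\infty$ is not a pole.
\end{itemize}
By the residue theorem, $\res_R\Pi\,dx=0$ whenever $\Pi$ is a product of two or more elements of $\cV_R$. For generic $y$ we also get
\begin{equation}\label{cauchy}
\res_R\frac{\phi\,dx}{y-x}=\phi(y),\qquad \res_R\frac{\phi\,dx}{(y-x)R}=0 .
\end{equation}
The next lemma is a form of the classical theory of the B\'ezoutian.

\begin{lemma}\label{alg}
{\rm(I)} The form $\eta$ is nondegenerate. If $\phi_\al$ is a basis of $\cV_R$ with Gram matrix $\eta_{\al\be}$, then
\begin{equation}\label{bez}
\eta^{\al\be}\phi_\al(x)\phi_\be(y)=\frac{R(x)-R(y)}{y-x}.
\end{equation}
{\rm(II)} The product defined by $\eta(\phi\circ\psi,\chi)=c(\phi,\psi,\chi)$ is associative, and $\phi\psi=\phi\circ\psi+QR$ with $Q\in\cV_R$.
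\end{lemma}

\begin{proof}
(I) For generic $y$, the right-hand side of \eqref{bez} is an element $K_y$ of $\cV_R$. By \eqref{cauchy}, $\eta(K_y,\phi)=\phi(y)$ for all $\phi$. This gives both claims.

(II) Every polynomial of degree less than $2n$ is uniquely $wb+qa$ with $\deg w,\deg q<n$. Hence $\phi\psi=\theta+QR$ with $\theta,Q\in\cV_R$. Since $\res_RQ\chi\,dx=0$, we have $\theta=\phi\circ\psi$. Since $\res_RQ\chi\omega\,dx=0$,
\[
\eta(\phi\circ\psi,\chi\circ\omega)=c(\theta,\chi,\omega)=\res_R\frac{\phi\psi\chi\omega}{R}\,dx .
\]
The last expression is totally symmetric.
\end{proof}

\begin{lemma}\label{split}
Let $\tilde\eta,\tilde c$ be the tensors \eqref{res} of $R+\rho$. For $\phi,\psi,\chi\in\cV_R$ and distinct $i,j,k$,
\begin{align*}
{\rm(I)}\quad&\tilde\eta(\phi,\psi)=\eta(\phi,\psi),\quad \tilde\eta(\phi,e_i)=\tilde\eta(e_i,e_j)=0,\quad \tilde\eta(e_i,e_i)=\ep_i;\\
{\rm(II)}\quad&\tilde c(e_i,e_j,e_k)=\tilde c(\phi,e_i,e_j)=0;\\
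{\rm(III)}\quad&\tilde c(e_i,e_i,e_j)=\frac{\ep_i\ep_jx_j'}{x_j-x_i},\qquad \tilde c(\phi,e_i,e_i)=\ep_i\phi(x_i);\\
{\rm(IV)}\quad&\tilde c(e_i,e_i,e_i)=\frac{\ep_i}{x_i'}\Big[R(x_i)+P_2\sum_l\ep_lx_l+\sum_{l\ne i}\frac{\ep_lP(x_l)}{x_i-x_l}\Big];\\
{\rm(V)}\quad&\tilde c(\phi,\psi,e_j)=\res_R\frac{\phi\psi e_j}{R}\,dx,\\
&\tilde c(\phi,\psi,\chi)=c(\phi,\psi,\chi)-\res_R\frac{\phi\psi\chi\rho}{R^2}\,dx .
\end{align*}
\end{lemma}

\begin{proof}
Let $B_i$ be the bracket in (IV). Near $x_i$,
\[
\frac1{R+\rho}=\frac{x-x_i}{\ep_iP(x_i)}-\frac{B_i(x-x_i)^2}{\ep_i^2P(x_i)^2}+\cdots .
\]
So $x_i$ contributes only when $e_i$ occurs at least twice. These contributions are $\tilde\eta(e_i,e_i)$ and the values in (III) and (IV).

At a pole of $R$ the functions $\rho$ and $e_j$ are regular, and $e_j=O(1/x)$ at $\infty$. Expand $1/(R+\rho)=1/R-\rho/R^2+\cdots$. By (a), a term can have a residue only if its number of factors from $\cV_R$ exceeds the power of $R$ in its denominator. This leaves $\eta(\phi,\psi)$ and the terms in (V).
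\end{proof}

Define $S(p)$ and $V(p,q)$, up to quadratic terms, by
\begin{equation}\label{SV}
S'''=\frac{P_2\,x(p)}{x'(p)},\qquad V_{ppp}=\pa_p\,\ell(x(p),x(q)),\qquad V_{ppq}=\frac{x'(q)}{x(q)-x(p)},
\end{equation}
together with the formulas obtained by exchanging $p$ and $q$. These conditions are compatible. Indeed, with $x=x(p)$ and $y=x(q)$,
\[
\pa_qV_{ppp}=\pa_pV_{ppq}=\frac{x'(p)x'(q)}{(x-y)^2},\qquad
\pa_qV_{ppq}=-\frac{P_2xy+\frac12P_1(x+y)+P_0}{(x-y)^2},
\]
and the last expression is symmetric. Let $G_0(z)=\frac12z^2\log z$ and $G_1(z)=\frac1{12}z^3-\Li_3(e^{-z})$. Up to functions of one variable, $V$ is as follows.
\[
\begin{array}{c|c}
x(p)&V(p,q)\\ \hline
p&G_0(p-q)\\
p^2&G_0(p-q)+G_0(p+q)\\
e^{-p}&-\frac12p^2q-\Li_3(e^{q-p})\\
\cosh p&G_1(p-q)+G_1(p+q)
\end{array}
\]

\begin{theorem}\label{exist}
{\rm(I)} The distribution $\cV$ is integrable. On every leaf the metric $\eta$ is flat, and in flat coordinates $t$ one has $c_{\al\be\ga}=A_{\al\be\ga}$ for a solution $A(t)$ of \eqref{wdvv}.

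{\rm(II)} Let $L(t,x)$ run over a leaf. For any $N$ and any nonzero weights, \eqref{W} parametrises an open part of a leaf of $\cR_{n+N}$. Its metric is $\eta_{\al\be}dt^\al dt^\be+\sum\ep_idh_i^2$, and its free energy is
\begin{equation}\label{F}
F=A(t)+\sum_i\ep_iU(t,h_i)+\sum_i\ep_i^2S(h_i)+\sum_{i<j}\ep_i\ep_jV(h_i,h_j).
\end{equation}
The function $U(t,p)$ does not depend on $N$ or on the weights, and it satisfies $U_{ppp}=L_p$ and $U_{\al pp}=L_\al$.
\end{theorem}

\begin{proof}
(I) Consider the dense open subset of $\cR_n$ where $b$ has $n$ simple roots $x_j$, none of them a zero of $P$. By partial fractions, each point of it has the form $L^0+\sum_{j=1}^n\ep_j\ell(x,x_j)$, where $PL^0_x=\mu$ is constant. The data $(L^0,\ep,h)$ are local coordinates, and $\cV$ is spanned by the $\pa/\pa h_j$.

Apply Lemma \ref{split} to $L^0\in\cR_0$. It gives $\eta=\sum\ep_jdh_j^2$, and it shows that $c$ is the tensor of third derivatives of \eqref{F} with $A=0$ and $U'''=\mu/x'$. So on this subset $\cV$ is involutive, the curvature of $\eta$ along the leaves vanishes, and $\nabla c$ is totally symmetric.

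These three statements are identities between holomorphic tensors, and $\eta$ is nondegenerate everywhere. By continuity they hold on all of $\cR_n$. Thus $A$ exists locally on every leaf, and it satisfies \eqref{wdvv} by Lemma \ref{alg}.

(II) The derivatives $W_\al=L_\al$ and $\pa W/\pa h_j=e_j$ form a basis of $\cV_{R+\rho}$, so \eqref{W} parametrises a leaf. By Lemma \ref{split}(I) the metric is as stated, so $(t,h)$ are flat coordinates, and $F$ exists by (I). For $N=1$, Lemma \ref{split} shows that the third derivatives of $(F-A-\ep_1^2S)/\ep_1$ do not depend on $\ep_1$. This defines $U$. For general $N$, the same lemma shows that \eqref{F} has the required third derivatives.
\end{proof}

For $P=1$ this theorem goes back to \cite{FS,Pa}. The idea of obtaining higher poles by collision is used in \cite{Pa,PG}. Working on $\cR_n$ treats all collisions at once, including those with $\infty$ and with the zeros of $P$.

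The next statement applies to every leaf, and so also to $W$. The identities \eqref{open} in its proof are the usual link between superpotentials and the open WDVV equations; see \cite{Ma} for Hurwitz spaces.

\begin{theorem}\label{dens}
Let $L(t,x)$ be a leaf in flat coordinates. Take a closed contour that avoids the zeros of $P$ and the poles of $R$, and along which $\sqrt P$, $\Phi(L)$ and $\Phi'(L)$ are holomorphic and single-valued. Then
\[
\pa_\al\pa_\be\oint\Phi(L)\,dp=c_{\al\be}^\ga\,\pa_\ga\oint\Phi'(L)\,dp .
\]
\end{theorem}

\begin{proof}
Write $L_\al L_\be=c_{\al\be}^\ga L_\ga+Q_{\al\be}R$ as in Lemma \ref{alg}. Lemma \ref{split}(V) and \eqref{cauchy} give $U_{\al\be p}=x'Q_{\al\be}$. Since $R=x'L_p$ and $U_{\al pp}=L_\al$,
\begin{equation}\label{open}
L_\al L_\be=c_{\al\be}^\ga L_\ga+x'Q_{\al\be}L_p,\qquad L_{\al\be}=\pa_p(x'Q_{\al\be}).
\end{equation}
Therefore $\pa_\al\pa_\be\Phi(L)=c_{\al\be}^\ga\pa_\ga\Phi'(L)+\pa_p\big(\Phi'(L)x'Q_{\al\be}\big)$. The last term integrates to zero.
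\end{proof}

\section{Classification of pairwise free energies}

Greek indices refer to $t$, and the indices $i,j,k,l$ refer to $h$. We say that the $\pa_i=\pa/\pa h_i$ \emph{generate} at a point if their products of length at least one span the tangent space there. For $n=0$ this is automatic.

\begin{theorem}\label{main}
Let $n\ge0$ and $N\ge3$. Let $F(t,h)$ be holomorphic on a polydisc in $\mathbb C^{n+N}$ and solve \eqref{wdvv} for the metric $\eta_{\al\be}dt^\al dt^\be+\sum dh_i^2$. Suppose that, for all distinct $i,j,k$ and all $\al$,
\begin{equation}\label{hyp}
F_{ijk}=0,\qquad F_{\al ij}=0,\qquad F_{iiij}\not\equiv0 .
\end{equation}
Then the following hold near a generic point, after an affine change of each $h_i$.

{\rm(I)} There are nonzero weights $\ep_i$ and a polynomial $P\ne0$ of degree at most $2$ such that the metric is $\eta_{\al\be}dt^\al dt^\be+\sum\ep_idh_i^2$ and
\begin{equation}\label{Fiij}
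F_{iij}=\frac{\ep_i\ep_jx_j'}{x_j-x_i},\qquad x_i=x(h_i),\quad x'^2=P(x).
\end{equation}

{\rm(II)} If the $\pa_i$ generate at some point, then $F$ is the free energy \eqref{F} attached to a leaf of $\cR_n$.

Conversely, every free energy \eqref{F} with $N\geq3$ satisfies \eqref{hyp}, and its $\pa_i$ generate.
\end{theorem}

The first two conditions in \eqref{hyp} say exactly that $F$ has the form \eqref{pair}.

\begin{proof}
(I) \emph{Step 1: separation of variables.} By \eqref{hyp}, $g_{ij}=F_{iij}$ is not identically zero and depends only on $h_i,h_j$. The equation $[ii|jk]=[ij|ik]$ reads $g_{ij}g_{jk}+g_{ik}g_{kj}=g_{ij}g_{ik}$, that is,
\begin{equation}\label{three}
\frac{g_{jk}}{g_{ik}}+\frac{g_{kj}}{g_{ij}}=1 .
\end{equation}
We claim that
\begin{equation}\label{g}
g_{ij}=\frac{f_j(h_j)}{x_j(h_j)-x_i(h_i)}\qquad(i\ne j)
\end{equation}
for some meromorphic functions $x_i,f_i$ of one variable.

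Freeze $h_1$ at a generic value, and put $x_j=-1/g_{j1}$ and $f_j=x_jg_{1j}$ for $j\ge2$. Then \eqref{three} with $k=1$ gives \eqref{g} for $i,j\ge2$.

Now let $h_1$ vary. For distinct $j,k\geq2$, equation \eqref{three} with $i=1$ becomes
\[
x_j-f_j/g_{1j}=x_k-f_k/g_{1k}.
\]
The two sides have only the variable $h_1$ in common, so they define a function $x_1(h_1)$. This proves \eqref{g} for $i=1$. Equation \eqref{three} with $k=1$ then becomes $(x_1-x_j)g_{j1}=(x_1-x_i)g_{i1}$. In the same way this defines $f_1(h_1)$ and proves \eqref{g} for $j=1$.

Since $\pa_ig_{ij}=F_{iiij}\not\equiv0$, no $x_i$ is constant. We shrink the polydisc so that the $x_i$ are distinct, and $f_i$ and $x_i'$ are holomorphic and nonzero.

\emph{Step 2: the polynomial and the weights.} The relation $\pa_jg_{ij}=\pa_ig_{ji}$ gives
\begin{equation}\label{ff}
(f_i'+f_j')(x_j-x_i)=f_jx_j'-f_ix_i' .
\end{equation}
Use $x_i,x_j$ as variables and apply $\pa^2/\pa x_i\pa x_j$. We get $df_i'/dx_i=df_j'/dx_j$. Hence $f_i'=P_2x_i+\ga_i$ with constants $P_2,\ga_i$.

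Now the variables in \eqref{ff} separate. They show that $f_ix_i'=P(x_i)$ and $f_jx_j'=P(x_j)$ for one polynomial $P=P_2x^2+(\ga_i+\ga_j)x+P_0$. This polynomial is determined by either index of the pair, so it is the same for all pairs. As $N\ge3$, all the $\ga_i$ equal $P_1/2$. Thus
\[
f_ix_i'=P(x_i),\qquad f_i'=\tfrac12P'(x_i).
\]
It follows that $f_i^2/P(x_i)$ is a nonzero constant, which we call $\ep_i$. Then $\ep_ix_i'^2=P(x_i)$ and $f_i=\ep_ix_i'$.

Substitute $\sqrt{\ep_i}\,h_i$ for $h_i$. The metric takes the stated form, each $x_i$ solves $x'^2=P(x)$, and \eqref{g} turns into \eqref{Fiij}. Two nonconstant solutions of $x'^2=P(x)$ differ by a change $p\mapsto\pm p+\mathrm{const}$. So we may assume that $x_i=x(h_i)$.

(II) \emph{Step 3: rationality.} Define vectors $\phi^i$ and matrices $M_j$ by
\[
\phi^i_\al=F_{\al ii}/\ep_i,\qquad (M_j)_\al^{\ \ga}=F_{\al\be j}\,\eta^{\be\ga}/(\ep_jx_j').
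\]
By \eqref{hyp}, $\phi^i$ depends only on $(t,x_i)$ and $M_j$ only on $(t,x_j)$. The equation $[\al j|ii]=[\al i|ij]$ is
\begin{equation}\label{M}
M_j\,\phi^i(x_i)=\frac{\phi^i(x_i)-\phi^j(x_j)}{x_j-x_i}.
\end{equation}
Fix $t$ and $x_j$, and let $x=x_i$ vary. Then
\begin{equation}\label{resolvent}
\phi^i(x)=\big(1+(x-x_j)M_j\big)^{-1}\phi^j(x_j).
\end{equation}
The right-hand side is rational in $x$ and is the same for all $i\ne j$. Since $N\ge3$, all the $\phi^i$ are restrictions of one rational vector function $\phi(t,x)$.

Let $Y\subset\mathbb C^n$ be the span of the values of $\phi(t,\cdot)$. Identify $\mathbb C^n$ with the span of the $\pa_\al$ by means of $\eta$. Modulo the span of the $\pa_l$, we have
\[
\pa_i\circ\pa_j\equiv0\ \ (i\neq j),\qquad \pa_j\circ\pa_j\equiv\ep_j\phi(x_j),\qquad \pa_j\circ v\equiv\ep_jx_j'M_jv\ \ (v\in\mathbb C^n).
\]
So the algebra generated by the $\pa_l$ is the direct sum of their span and a subspace $Y'$. Here $Y'$ is the smallest subspace of $\mathbb C^n$ that contains all $\phi(x_j)$ and is invariant under all $M_j$. Equation \eqref{M} gives $Y'\subset Y$. Equation \eqref{resolvent} and the Cayley--Hamilton theorem give $Y\subset Y'$. Consequently,
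\begin{equation}\label{gen}
\text{the $\pa_i$ generate}\iff \phi_1,\dots,\phi_n\text{ are linearly independent in }x .
\end{equation}
By analyticity, generation at one point implies generation at generic points. We assume it from now on.

\emph{Step 4: the function $R$.} Put
\begin{equation}\label{Ri}
R_i=\frac{x_i'F_{iii}}{\ep_i}-P_2\sum_l\ep_lx_l-\sum_{l\ne i}\frac{\ep_lP(x_l)}{x_i-x_l}.
\end{equation}
Let $l\ne i$. By \eqref{Fiij}, the $h_l$-derivative of the first term is $\ep_lx_l'P(x_i)/(x_i-x_l)^2$. By Taylor's formula for $P$ at $x_l$, the other terms cancel it. So $R_i$ depends only on $(t,x_i)$. Also $\pa_\al R_i=P\,\pa_x\phi_\al$ at $x=x_i$.

After division by $\ep_i\ep_j$, the equation $[ii|jj]=[ij|ij]$ reads
\begin{multline*}
\eta^{\al\be}\phi_\al(x_i)\phi_\be(x_j)+\frac{x_i'F_{iii}/\ep_i-x_j'F_{jjj}/\ep_j}{x_i-x_j}
+\sum_{l\ne i,j}\frac{\ep_lP(x_l)}{(x_l-x_i)(x_l-x_j)}\\
=\frac{\ep_iP(x_i)+\ep_jP(x_j)}{(x_i-x_j)^2}.
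\end{multline*}
When we substitute \eqref{Ri}, all the explicit weights cancel. With $x=x_i$ and $y=x_j$, what remains is
\[
R_i(x)-R_j(y)=(y-x)\,\eta^{\al\be}\phi_\al(x)\phi_\be(y).
\]
Thus $R_i$ is rational, and the identity extends to all $x$. Setting $x=y$ shows that all the $R_i$ are one rational function $R(t,x)$, and that $R$ satisfies \eqref{bez} with the given $\eta^{\al\be}$ and $\phi_\al$.

The $\phi_\al$ are independent and $\eta^{\al\be}$ is invertible. So the functions $(R(x)-R(y))/(y-x)$ of $x$ span the same space as the $\phi_\al$. By Lemma \ref{alg}(I) they also span $\cV_R$. Hence $R$ has degree $n$ and the $\phi_\al$ form a basis of $\cV_R$. Comparing with Lemma \ref{alg}(I) once more, their Gram matrix for \eqref{res} is the given $\eta_{\al\be}$.

\emph{Step 5: identification.} We have $\pa_\al R=P\pa_x\phi_\al$, and $\pa_\al\phi_\be=F_{\al\be11}/\ep_1$ is symmetric. So the form $(R/P)\,dx+\phi_\al dt^\al$ is closed, and locally it equals $dL$. Choose $x_0$ generic in the domain of $L$. The map $t\mapsto L(t,\cdot)\in\cR_n$ sends the $\pa_\al$ to a basis of $\cV_R$ with constant Gram matrix. It therefore parametrises a leaf by flat coordinates.

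Let $\tilde F$ be the free energy \eqref{F} of this leaf, with the weights $\ep_i$. By Lemma \ref{split}, $F$ and $\tilde F$ have the same metric and the same third derivatives with at least two Latin indices. Both satisfy \eqref{M} with the same $\phi$, whose values span $\mathbb C^n$. So they also have the same matrices $M_j$.

Hence multiplication by each $\pa_j$ is the same operator for $F$ and for $\tilde F$. The $\pa_j$ generate and both products are associative, so the two products coincide. Thus $F-\tilde F$ is quadratic.

For the converse, \eqref{F} has the form \eqref{pair}, and $F_{iiij}=\ep_i\ep_jx_i'x_j'/(x_i-x_j)^2\neq0$. The functions $\phi_\al=L_\al$ are independent, so the $\pa_i$ generate by \eqref{gen}.
\end{proof}

The bound $N\ge3$ is sharp. For $N=2$ and $n=0$, the function $f(h_1+h_2)+g(h_1-h_2)$ solves \eqref{wdvv} for arbitrary $f$ and $g$. The generation hypothesis in (II) cannot be dropped either, since one may add any solution in new variables $t$.

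For $n=0$ the theorem lists all solutions $\sum_{i<j}V_{ij}(h_i,h_j)$ with Euclidean metric, $N\ge3$ and $F_{iiij}\not\equiv0$ for $i\neq j$. They are given by \eqref{F} with $A=0$ and $U'''=\mu/x'$, where $\mu$ is a constant. The choice $x=\cosh p$ gives trigonometric solutions of type $BC_N$, as studied in \cite{HM,AAF}.

\section{The waterbag models of dToda}

We first recover Case (I). Take $x=e^p$ and the leaf $L=t+p$ of $\cR_1$. Then
\[
W=t+p+\sum\ep_j\log(1-e^{h_j-p}).
\]
For $t=0$ and $\sum\ep_j=0$, this is $\log\la$ of Case (I) with weights $-\ep_j$. The zeros of $PW_x$ are the critical points used in \cite{Ch} and the point $x=0$. At $x=0$ we have $W_p=1$ and $\pa W=\pa(t+\sum\ep_jh_j)$. By the residue theorem, the tensor in \cite[Theorem 3.1]{Ch} consists of the third derivatives of
\[
-F|_{t=0}-\tfrac16\Big(\sum\ep_jh_j\Big)^3 .
\]
Theorem \ref{dens} with $\Phi(W)=e^{kW}$ gives $\pa_a\pa_bH_k^\pm=\pm k\,c_{ab}^d\,\pa_dH_k^\pm$ (use $e^{-kW}$ for $H_k^-$). This corresponds to \cite[Theorem 3.2]{Ch}, where the factor $\pm k$ is omitted.

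Now take $x=e^{-p}$, so that $P=x^2$ and $\ell=\log(1-e^{p-h})$. For $m\ge1$ and $r\ge0$ consider
\begin{equation}\label{toda}
W=L+\sum_{j=1}^N\ep_j\log(1-e^{p-h_j}),\qquad L=\sum_{k=-r}^mu_k\xi^k,\qquad u_m=1 .
\end{equation}
We require $u_{-r}\neq0$ if $r\ge1$, and $u_0=0$ if $r=0$. Here $R=-\sum ku_k\xi^{k-1}$. The space $\cV_R$ is spanned by $\xi^{-r},\dots,\xi^{m-1}$ if $r\ge1$, and by $\xi,\dots,\xi^{m-1}$ if $r=0$. So the functions $L$ form a leaf.

If $\sum\ep_j=0$, put $\la=W^{1/m}$ and $\hat\la^{-1}=W^{1/r}$. Comparing orders at $\xi=0,\infty,e^{h_j}$ shows that the brackets \eqref{lax} applied to $W$ lie in $\cV_{R+\rho}$. Thus \eqref{toda} is a reduction of dToda. For $r=0$ only $\la$ and the flows $T_k$ are present.

Case (II) needs one comment. It has $m+N$ parameters and only $m+N-1$ critical points, so its residue metric is degenerate. However, the value of $\la^m$ at $\xi=0$ is preserved by the flows $T_k$, because the bracket vanishes there. On each level set of this value, $\la^m$ equals \eqref{toda} with $r=0$, plus a constant. The free energy of Case (II) is therefore defined on these level sets. In Case (III), a shift of $p$ makes $\hat u_m=1$ and leaves the residues at critical points unchanged. Then $p\mapsto-p$ gives Case (II).

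Define
\[
\tau_k=\tfrac1k[L^{k/m}]_\infty,\qquad \sigma_k=\tfrac1k[L^{k/r}]_0\quad(k\ge1),\qquad \sigma_0=\tfrac1r\log u_{-r},
\]
with $L^{1/m}\sim\xi$ and $L^{1/r}\sim e^{\sigma_0}/\xi$. Let $s_k$ be the Schur polynomials, given by $\exp\sum_{k\ge1} y_kz^k=\sum_{k\geq0} s_k(y)z^k$. We shall see that
\begin{equation}\label{u}
u_k=\frac mk\,s_{m-k}(k\tau_1,k\tau_2,\dots),\qquad
u_{-k}=\frac rk\,e^{k\sigma_0}s_{r-k}(k\sigma_1,k\sigma_2,\dots)
\end{equation}
for $1\le k\le m$ and $1\le k\le r$ respectively. Using the first formula, define the polynomial
\[
A_m(\tau_1,\dots,\tau_{m-1})=-\frac m2\sum_{k=1}^{m-1}\frac{m-k}{k(m+k)}\,\tau_{m-k}\,\big[(\xi^m+\dots+u_1\xi)^{1+k/m}\big]_\infty .
\]
Below, $\sum'$ runs over positive indices. For $r=0$, all terms containing $u_0$, $u_{-k}$ or $\sigma$ are omitted.

\begin{theorem}\label{explicit}
{\rm(I)} The functions $\tau_1,\dots,\tau_{m-1},u_0,\sigma_0,\dots,\sigma_{r-1},h_1,\dots,h_N$ are flat coordinates for \eqref{toda}. The metric is
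\[
-m\sideset{}{'}\sum_{k+l=m}d\tau_kd\tau_l-r\sideset{}{'}\sum_{k+l=r}d\sigma_kd\sigma_l-2\,du_0\,d\sigma_0+\sum_i\ep_idh_i^2 .
\]
{\rm(II)} For arbitrary nonzero weights the free energy is
\[
F=A+\sum_i\ep_iU(t,h_i)-\sum_i\frac{\ep_i^2h_i^3}6+\sum_{i<j}\ep_i\ep_j\Big[\frac{h_i^3}6-\frac{h_i^2h_j}2-\Li_3(e^{h_j-h_i})\Big],
\]
where
\begin{align*}
U&=\sum_{k\ne0}\frac{u_k}{k^2}e^{kh}+\frac{u_0h^2}2+\frac{mh}2\sideset{}{'}\sum_{k+l=m}\tau_k\tau_l+\frac m6\sideset{}{'}\sum_{j+k+l=m}\tau_j\tau_k\tau_l,\\
A&=A_m(\tau)+A_r(\sigma)-\frac{u_0}2\Big(m\sideset{}{'}\sum_{k+l=m}\tau_k\tau_l+r\sideset{}{'}\sum_{k+l=r}\sigma_k\sigma_l\Big)\\
&\qquad-\frac{u_0^2\sigma_0}2-\sum_{k\ge1}\frac{u_ku_{-k}}k .
\end{align*}
{\rm(III)} If $\sum\ep_j=0$, then $H_1^+,\dots,H_m^+$ and $H_1^-,\dots,H_r^-$ are affine functions of the flat coordinates, and
\[
\pa_a\pa_bH^+_{k+m}=\frac km\,c_{ab}^d\,\pa_dH_k^+,\qquad
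\pa_a\pa_bH^-_{k+r}=\frac kr\,c_{ab}^d\,\pa_dH_k^- .
\]
Up to constant factors, the dToda densities thus belong to the principal hierarchy of $F$.
\end{theorem}

\begin{proof}
(I) Put $z=L^{1/m}$ near $\xi=\infty$ and $w=L^{1/r}$ near $\xi=0$. By the definitions of $\tau_k$ and $\sigma_k$,
\[
p=\log z-\sum_{k\ge1}\tau_kz^{-k},\qquad p=-\log w+\sum_{k\ge0}\sigma_kw^{-k}.
\]
Integration by parts gives $u_k=-\frac mk\res_\infty\xi^{-k}z^{m-1}dz$. This is the first formula in \eqref{u}, and the second follows in the same way. The formulas are triangular, so the listed functions are coordinates.

Differentiating at fixed $z$ and at fixed $w$ gives
\begin{equation}\label{thermo}
L_\al/L_p=\sum_{k\geq1}\pa_\al\tau_k\,z^{-k},\qquad L_\al/L_p=-\sum_{k\geq0}\pa_\al\sigma_k\,w^{-k}.
\end{equation}
Now $\eta_{\al\be}$ is the sum of the residues of $(L_\al/L_p)(L_\be/L_p)\,dL$ at $\xi=\infty$ and, if $r\ge1$, at $\xi=0$. Using $\sigma_r=u_0/r$ and Theorem \ref{exist}, we obtain the metric.

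(II) The terms quadratic in the weights follow from \eqref{SV}, which here reads $S'''=-1$ and $V_{ppp}=-V_{ppq}=1/(1-e^{q-p})$.

Since $U_{ppp}=L_p$ and $U_{\al pp}=L_\al$, the function $U$ equals its first two stated terms plus $hU^1(t)+U^0(t)$. Lemma \ref{split}(V) gives
\[
U_{\al\be h}=-\res_R\frac{L_\al L_\be}{L_p^2}\frac{\xi\,dL}{\xi-e^h},\qquad
U_{\al\be\ga}=-\res_R\frac{L_\al L_\be L_\ga}{L_p^3}\frac{\xi\,dL}{\xi-e^h}.
\]
These are Laurent polynomials in $e^h$, with constant terms $U^1_{\al\be}$ and $U^0_{\al\be\ga}$. The factor $\xi/(\xi-e^h)$ expands as $\sum_{k\ge0}e^{kh}\xi^{-k}$ at $\infty$ and as $-\sum_{k\ge1}e^{-kh}\xi^k$ at $0$. So the constant terms are the residues at $\infty$ with this factor replaced by $1$. Inserting \eqref{thermo} gives the last two terms of $U$.

To find $A$, first let $r=0$. Theorem \ref{dens} with $\Phi=L^{1+k/m}$ shows that
\[
\pa A/\pa\tau_{m-k}=-\frac{m^2}k\,\tau_{m+k}\qquad(1\le k<m)
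\]
up to affine functions. Give $\tau_k$ the weight $k$. Then $\tau_{m+k}$ is a homogeneous polynomial of weight $m+k$ in $\tau_1,\dots,\tau_{m-1}$. After we discard terms of degree at most two, $A$ is homogeneous of weight $2m$ and the displayed relation is exact. Euler's identity gives $A=A_m$.

Now let $r\ge1$. Since $L_{u_0}=1$, we have $A_{u_0\al\be}=\eta_{\al\be}$. Theorem \ref{dens} with $\Phi=L^2$ gives, up to affine functions,
\[
A_{\sigma_0}=-\tfrac12u_0^2-\sum_{k\ge1}u_ku_{-k}.
\]
As $\pa_{\sigma_0}u_{-k}=ku_{-k}$, the stated formula has the correct third derivatives whenever one index is $u_0$ or $\sigma_0$. The errors in the remaining third derivatives are then independent of $\sigma_0$, so we may evaluate them as $\sigma_0\to-\infty$.

In this limit all $u_{-k}$ and their derivatives tend to zero. The residue at $\infty$ in \eqref{res} therefore tends to the corresponding third derivative of $A_m(\tau)$. The substitution $\xi=e^{\sigma_0}/\zeta$ exchanges the two poles, so the residue at $0$ tends to the third derivative of $A_r(\sigma)$. Hence the errors vanish.

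(III) At $\infty$ we have $W=L-\sum\ep_jh_j+\mathrm{const}+O(1/\xi)$. So $H_k^+=\tau_k$ for $k<m$, and $mH_m^+=u_0-\sum\ep_jh_j+\mathrm{const}$. At $0$ we have $W=L+O(\xi)$, so $H_k^-=\sigma_k$ for $k\le r$. The recursions follow from Theorem \ref{dens} with $\Phi=W^{1+k/m}$ and $\Phi=W^{1+k/r}$.
\end{proof}

For example, in Case (II) with $m=2$ we have $L=\xi^2+2\tau\xi$, the metric is $-2\,d\tau^2+\sum\ep_idh_i^2$, and
\[
A=\tfrac16\tau^4,\qquad U=\tfrac14e^{2h}+2\tau e^h+\tau^2h .
\]
For $r\ge1$ the function $A$ is, up to normalisation, the prepotential of Dubrovin and Zhang \cite{DZ}. The exponential and trilogarithmic terms of the case $m=1$, $r=0$ already occur in \cite{Pa}.

For $r\ge1$ the unit is the flat field $\pa/\pa u_0$. For $r=0$, put $\tilde R=R+\rho$. By Lemma \ref{alg}(II), the unit is $1-\tilde R/\tilde R(\infty)$ wherever $\tilde R(\infty)\ne0$. Its $h_j$-component is $e^{-h_j}/(u_1-\sum_l\ep_le^{-h_l})$, which is not constant. So Cases (II) and (III) have a non-flat unit, as in \cite{LQZ}.

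\section{Concluding remarks}

Theorems \ref{exist} and \ref{main} show that pairwise interaction of three or more generating coordinates characterises the waterbag free energies. Theorem \ref{explicit} gives the free energies requested in \cite{Ch}. In these models the principal hierarchy contains the dToda densities.

Several questions are not settled here. We have not classified the solutions whose algebra is not generated by the $\pa_i$, although part (I) of Theorem \ref{main} still determines their pair interaction. We have also kept the condition $F_{\al ij}=0$. Dropping it lets the pair interaction depend on $t$, which is needed for elliptic examples with a varying modulus. Finally, we have not addressed the bi-Hamiltonian problem for Case (I) raised in \cite{Ch}.

\begin{thebibliography}{99}
\bibitem{AAF} M. Alkadhem, G. Antoniou and M. Feigin, Solutions of $BC_n$ type of WDVV equations, arXiv:2002.02900.
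\bibitem{BK} L. V. Bogdanov and B. G. Konopelchenko, Symmetry constraints for dispersionless integrable equations and systems of hydrodynamic type, Phys. Lett. A 330 (2004), 448--459.
\bibitem{Ch} J.-H. Chang, Remarks on the waterbag model of dispersionless Toda hierarchy, arXiv:0709.3859.
\bibitem{Du} B. Dubrovin, Geometry of 2D topological field theories, Lecture Notes in Math. 1620, Springer, 1996, 120--348.
\bibitem{DZ} B. Dubrovin and Y. Zhang, Extended affine Weyl groups and Frobenius manifolds, Compositio Math. 111 (1998), 167--219.
\bibitem{FKS} M. Feigin, L. Kaminski and I. A. B. Strachan, Legendre transforms for type $A_n$ and $B_n$ $\vee$-systems, arXiv:2407.20349.
\bibitem{FS} J. T. Ferguson and I. A. B. Strachan, Logarithmic deformations of the rational superpotential/Landau--Ginzburg construction of solutions of the WDVV equations, arXiv:math-ph/0605078.
\bibitem{HM} L. K. Hoevenaars and R. Martini, On the WDVV equations in five-dimensional gauge theories, arXiv:math-ph/0212016.
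\bibitem{LQZ} S.-Q. Liu, H. Qu and Y. Zhang, Generalized Frobenius manifolds with non-flat unity and integrable hierarchies, Comm. Math. Phys. (2025).
\bibitem{Ma} S. Ma, Generalized Frobenius structures on Hurwitz spaces, their open extensions and associated principal hierarchies, arXiv:2610.39411.
\bibitem{Pa} M. V. Pavlov, Explicit solutions of the WDVV equation determined by the ``flat'' hydrodynamic reductions of the Egorov hydrodynamic chains, arXiv:nlin/0606008.
\bibitem{PS} A. Proserpio and I. A. B. Strachan, Diagonal invariants and genus-zero Hurwitz Frobenius manifolds, arXiv:2412.05165.
\bibitem{PG} A. Proserpio and K. van Gemst, Landau--Ginzburg models of generalised Dubrovin--Zhang form and pole collision: Dynkin-type A, arXiv:2605.21749.
\bibitem{RS} A. Riley and I. A. B. Strachan, A note on the relationship between rational and trigonometric solutions of the WDVV equations, J. Nonlinear Math. Phys. 14 (2007), 82--94.
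\bibitem{TT} K. Takasaki and T. Takebe, Integrable hierarchies and dispersionless limit, Rev. Math. Phys. 7 (1995), 743--808.
\end{thebibliography}

\end{document}
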